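# Sharp limits on vacuum birefringence signals in collisions of x-ray free electron and optical high-intensity lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An x-ray pulse that crosses the focus of a high-intensity laser acquires polarization-flipped photons through the nonlinearity of the QED vacuum. Existing predictions of their number assume a particular pump beam. We derive a bound that holds for all source-free Maxwell pumps. For a pump of energy $W$ and mean frequency $\bar\Omega$, and a probe of frequency $\omega$ and peak photon density $n_*$, it reads $N_\perp\le\frac{4}{225}\alpha^4\omega^2\bar\Omega W^2n_*/m^8$, up to an explicit correction of about one percent. The bound contains no pump waist, it covers arbitrary collision angles, offsets and jitter, and its constant is optimal. A refinement for finite probe duration, together with an explicit flying-focus pump, fixes the best possible signal to within 18% for a standard benchmark. There it is at least three times the earlier prediction. With recently measured jitter included, the optimum is fixed to within a factor of 1.3 for every Gaussian probe cross-section.

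## I. Introduction

Fluctuations of the electron-positron field couple electromagnetic fields to each other [1]. A strong field therefore makes the vacuum birefringent [2], and some photons of a linearly polarized probe leave the field with perpendicular polarization. Heinzl et al. proposed to observe this effect with an x-ray probe and a high-intensity laser pump [3]. A recent search at the European XFEL has constrained the signal to at most $7\times10^4$ times the QED prediction [4].

Karbstein and Sundqvist [5] calculated the signal for a paraxial Gaussian pump and an elliptical probe at arbitrary angle and offset. Later work supplied analytical approximations and a corrected normalization [6], studied offsets and optimal Gaussian parameters [7], and treated higher modes and annular beams [8]. Flying-focus pumps were considered in Refs. [9,10], and numerical optimization of beam parameters in Ref. [11].

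Each of these studies works within a chosen family of beams. They leave open how much a different pump could gain at the same energy and frequency. The known limit to focusing [12] concerns the field at one point, whereas the signal of a real probe is an integral over an extended region.

Here we optimize over all pumps. We obtain three results:

1. A bound on the signal that needs neither a paraxial nor an eikonal approximation, Eq. (9).
2. The signal of an explicit family of exact Maxwell pumps, Eq. (14), which shows that the constant in the bound is optimal.
3. A stronger bound for probes of finite duration, Eq. (16), which this family nearly attains at realistic parameters.

Our method comes from the sharp Strichartz inequality for the two-dimensional Schrödinger equation, due to Ozawa and Tsutsumi, Foschi, and Hundertmark and Zharnitsky [13]. We adapt Foschi's Cauchy–Schwarz argument to the four-photon amplitude with exact kinematics. To our knowledge, the resulting bounds are new.

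Section II sets up the emission amplitude, and Sec. III describes the fields. Section IV derives the three results, and Sec. V evaluates them for experimental parameters. We conclude in Sec. VI. An estimate of the four-photon amplitude is proved in the Appendix.

## II. Signal photons in the vacuum emission picture

We use Heaviside–Lorentz units with $c=\hbar=1$, the metric $(+,-,-,-)$, and the measure $[dk]=d^3k/[(2\pi)^32k^0]$. As in Refs. [5,14], we work to first order in the weak-field interaction

$$
\mathcal L=\lambda\left[(\mathbf E^2-\mathbf B^2)^2+7(\mathbf E\cdot\mathbf B)^2\right],\qquad \lambda=\frac{2\alpha^2}{45m^4},
\tag{1}
$$

and keep the part of the emission amplitude that is linear in the probe.

The pump is specified by its two helicity amplitudes $a(K)=(a_+,a_-)$, with $K^2=0$ and $K^0=\Omega$. The probe has amplitude $\phi(k)$, frequency $k^0=\omega$ and linear polarization $\mathbf e(k)$. The signal is analyzed in a linear polarization $\mathbf e'(k')$. We assume that the ratio $\varepsilon$ of the largest pump frequency to the smallest probe frequency satisfies $\varepsilon\le10^{-2}$. In practice $\varepsilon\sim10^{-4}$.

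Absorption or emission of two pump photons requires four collinear momenta, for which the amplitude vanishes. Creation of two x-ray photons from two pump photons is forbidden by energy conservation. Only $k+K_1\to k'+K_2$ remains, and

$$
N_{\rm sig}=\int[dk']\left|\int[dk]\,\phi(k)\,t_k(k')\right|^2,
\tag{2}
$$

$$
t_k(k')=\int[dK_1][dK_2]\,(2\pi)^4\delta(k+K_1-k'-K_2)\,a^\dagger(K_2)\,M\,a(K_1).
\tag{3}
$$

Here $M$ is the four-photon amplitude, regarded as a $2\times2$ matrix in the pump helicities.

We write $N_{\rm sig}=N_\perp$ if $|\mathbf e(k)\cdot\mathbf e'(k')|\le\varepsilon/2$ for all $k,k'$ connected by Eq. (3). This includes the crossed analyzer of Ref. [5] for probe divergences up to $0.1$ rad (see the Appendix). Bounds stated for the parallel signal $N_\parallel$ hold for any linear analyzer.

For a pump photon at an angle $\theta$ from the direction opposite to $\mathbf k$, define

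$$
p=\frac{k\cdot K}{2\omega}=\Omega\cos^2\frac\theta2 .
$$

The Appendix proves the operator-norm estimate

$$
\|M\|\le16\lambda\omega^2p_1p_2\,(c+50\varepsilon),\qquad c_\perp=\tfrac32,\quad c_\parallel=7 .
\tag{4}
$$

It also shows that $M/(16\lambda\omega^2p_1p_2)$ tends to a constant Hermitian matrix $\Gamma$ as $\varepsilon\to0$. Its eigenvalues are $\pm\frac32$ in the perpendicular channel. In the parallel channel the largest eigenvalue is $7$ for the best choice of polarization.

## III. The pump and probe field configurations

Every choice of $a(K)$ defines an exact solution of Maxwell's equations. With $d\mathcal N=a^\dagger a\,[dK]$, we define

$$
W=\int\Omega\,d\mathcal N,\qquad \bar\Omega=\frac1W\int\Omega^2d\mathcal N,\qquad \mathcal M=\int p^{3/2}d\mathcal N\le W\sqrt{\bar\Omega}.
\tag{5}
$$

The last step uses $p\le\Omega$ and the Cauchy–Schwarz inequality.

For a probe along $+z$, set $u=t-z$ and $\mathbf V=\mathbf K_\perp/2p$, so that $\Omega=p(1+\mathbf V^2)$. The pump is then described by

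$$
\psi_p(u,\mathbf x)=\frac1{\sqrt{4\pi p}}\int\frac{d^2K_\perp}{(2\pi)^2}\,a(K)\,e^{i\mathbf K_\perp\cdot\mathbf x-iu\mathbf K_\perp^2/4p},\qquad
I(u,\mathbf x)=\int dp\,p\,\psi_p^\dagger\psi_p ,
\tag{6}
$$

where $\mathbf x$ is transverse and $\int dp\,d^2x\,\psi_p^\dagger\psi_p=\mathcal N$. Each $\psi_p$ solves a free Schrödinger equation with mass $2p$ and time $u$. This is exact at any focusing angle.

The probe may fluctuate from shot to shot. A displacement $x_0$ relative to the pump multiplies $\phi$ by $e^{ik\cdot x_0}$. We therefore use the shot average $\varrho(k,\tilde k)=\overline{\phi(k)\phi^*(\tilde k)}$ and define

$$
n_*=\int[dk][d\tilde k]\,2\sqrt{\omega\tilde\omega}\,|\varrho(k,\tilde k)| .
\tag{7}
$$

The mean photon density $n(x)$ is the same integral with $\varrho\,e^{-i(k-\tilde k)\cdot x}$ in place of $|\varrho|$. Hence $n(x)\le n_*$. If $\varrho\ge0$, as for a transform-limited Gaussian probe with Gaussian jitter, $n_*$ is exactly the peak of the mean density.

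The probe of Ref. [5] has $N$ photons, waists $w_{1,2}$ and duration $T$. With rms jitter $\sigma_{1,2}$ in position and $\sigma_t$ in time, its density is

$$
n=n_*\exp\left[-\frac{u^2}{L^2}-\frac{2x_1^2}{\tilde w_1^2}-\frac{2x_2^2}{\tilde w_2^2}\right],\qquad n_*=\frac{2N}{\pi^{3/2}\tilde w_1\tilde w_2L},
\tag{8}
$$

where $L^2=T^2/8+2\sigma_t^2$ and $\tilde w_i^2=w_i^2+4\sigma_i^2$.

## IV. Results

### A. Generic case

**Result 1.** For every pump and probe with $\varepsilon\le10^{-2}$, the mean number of signal photons obeys

$$
\boxed{\;N_{\rm sig}\le4\lambda^2(c+50\varepsilon)^2\,n_*\max_k\left(\omega^2\mathcal M^2\right)\;}
\tag{9}
$$

where $k$ runs over the wave vectors in the probe.

For a narrow-band probe, Eq. (5) turns this into $N_{\rm sig}\le(1+50\varepsilon/c)^2N^{\max}$, with $N^{\max}=4\lambda^2c^2\omega^2\bar\Omega W^2n_*$. Explicitly,

$$
N_\perp^{\max}=\frac{4\alpha^4}{225}\,\frac{\omega^2\bar\Omega W^2}{m^8}\,n_*,\qquad N_\parallel^{\max}=\frac{196}{9}N_\perp^{\max}.
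\tag{10}
$$

For a collimated pump at an angle $\theta$ from head-on, Eq. (9) gives an additional factor $\cos^6(\theta/2)$.

*Derivation.* Let $\|t_k\|^2=\int[dk']|t_k(k')|^2$. The Cauchy–Schwarz inequality in Eq. (2) gives

$$
N_{\rm sig}\le\int[dk][d\tilde k]\,|\varrho|\,\|t_k\|\,\|t_{\tilde k}\|\le n_*\max_k\frac{\|t_k\|^2}{2\omega}.
\tag{11}
$$

It thus suffices to treat a single $k$.

Set $h=p\,|a|$. The square of Eq. (3) involves two processes, $k+K_1\to k'+K_2$ and $k+K_3\to k'+K_4$. We insert Eq. (4) and use

$$
h_1h_2h_3h_4\le\tfrac12\left(h_1^2h_4^2+h_3^2h_2^2\right).
$$

The exchange $(1,2)\leftrightarrow(3,4)$ shows that the two terms contribute equally. Therefore

$$
\|t_k\|^2\le\left[16\lambda\omega^2(c+50\varepsilon)\right]^2\int[dK_1][dK_4]\,h_1^2h_4^2\,G .
$$

The kernel $G$ is the integral of the two momentum-conserving delta functions over $k'$, $K_2$ and $K_3$. With $Q=k+K_1$ and $P=K_1+K_4$, it is

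$$
G=\frac1{2\pi}\int d^4\ell\;\delta_+(\ell^2)\,\delta_+\big((Q-\ell)^2\big)\,\delta_+\big((P-\ell)^2\big),
$$

where $\delta_+$ restricts to positive energy.

In the rest frame of $Q$, the first two delta functions leave $\frac18$ times an integral over the direction of $\boldsymbol\ell$. The argument of the third is linear in the cosine of the angle between $\boldsymbol\ell$ and $\mathbf P$. Its slope is $\sqrt D$, with $D=(P\cdot Q)^2-P^2Q^2$. Hence $G\le1/(8\sqrt D)$.

Now put $A=k\cdot K_1=2\omega p_1$, $B=k\cdot K_4=2\omega p_4$ and $C=K_1\cdot K_4$. Then

$$
D=(A+B+C)^2-4AC=4AB+(A-B-C)^2\ge16\omega^2p_1p_4 .
$$

It follows that $G\le1/(32\omega\sqrt{p_1p_4})$. The integrals over $K_1$ and $K_4$ factorize, and each equals $\mathcal M$:

$$
\|t_k\|^2\le8\lambda^2\omega^3(c+50\varepsilon)^2\mathcal M^2 .
$$

Inserting this into Eq. (11) proves Eq. (9).

### B. Counter-propagation geometry

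From here on we take the limit $\varepsilon\to0$ at fixed pump and fixed probe envelope. As in Ref. [5], this neglects diffraction of the probe within the interaction region.

In light-front components $k^\pm=(k^0\pm k_z)/2$, we have $[dK]=dp\,d^2K_\perp/[(2\pi)^32p]$, and the delta function in Eq. (3) is $\frac12\delta^{(+)}\delta^{(-)}\delta^{(\perp)}$. The x-ray components $k^-$ and $k'^-$ vanish in the limit, so $\delta^{(-)}$ sets $p_1=p_2$. We write the other delta functions as an integral over $u$ and $\mathbf x$. Then $t_k(k')$ becomes $2\omega$ times the Fourier transform of

$$
\chi(u,\mathbf x)=2\lambda\omega\int dp\,p\,\psi_p^\dagger\Gamma\psi_p .
$$

Plancherel's theorem now gives

$$
N_{\rm sig}=\int du\,d^2x\;n\,\chi^2\le4\lambda^2c^2\omega^2\int du\,d^2x\;n\,I^2 .
\tag{12}
$$

Equality holds when the pump polarization is the extremal eigenvector of $\Gamma$. For $N_\perp$ this is linear polarization at $45^\circ$ to the probe.

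The first equality in Eq. (12) is the familiar light-ray description of the effect [15]. For smooth amplitudes of compact support away from $p=0$, the integrands converge uniformly, which justifies the limit. Other pumps can be approximated by these in the norm $\mathcal M^{1/2}$. Equation (12) is continuous in this norm because $\int du\,d^2x\,I^2\le\mathcal M^2$, which is the case $\nu=0$ of Eq. (18) below.

Consider now the pumps

$$
a(K)=f(p)\,e^{-b\mathbf K_\perp^2/4p},\qquad b>0,
$$

with the extremal polarization. They are finite-energy superpositions of focus wave modes [16]. When $f$ is concentrated near one value of $p$, they describe a flying focus that travels with the probe. In this limit

$$
I=\frac{2\mathcal Np}{\pi w^2}\,e^{-2\mathbf x^2/w^2},\qquad w^2(u)=\frac{b^2+u^2}{pb}.
$$

The excess frequency $\Omega-p$ is exponentially distributed with mean $py$, where $y=1/(2pb)$. Consequently

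$$
W=\mathcal Np(1+y),\qquad \bar\Omega=p\,\frac{1+2y+2y^2}{1+y},\qquad \mathcal M=\mathcal Np^{3/2}.
\tag{13}
$$

As a check, a pointlike probe at the focus gives $N_\perp/N=16\alpha^4\omega^2W^2/[225\pi^2m^8w^4(0)]$ for $y\to0$. This agrees with the corresponding limits in Refs. [6,10].

Define the efficiency $\eta=N_{\rm sig}/N^{\max}$. The transverse integral in Eq. (12) is Gaussian and yields the following.

**Result 2.** For the probe (8), displaced by $(u_0,\mathbf x_0)$, the flying-focus pump has efficiency

$$
\eta=\frac{1}{(1+y)(1+2y+2y^2)}\int du\,\frac{b}{\pi}\,\frac{e^{-(u-u_0)^2/L^2}}{b^2+u^2}\prod_{i=1}^2\frac{e^{-4x_{0i}^2/(w^2+2\tilde w_i^2)}}{\sqrt{1+w^2/2\tilde w_i^2}} .
\tag{14}
$$

At zero offset, the product is at least $(1+w^2/2\bar w^2)^{-1}$, where $2/\bar w^2=1/\tilde w_1^2+1/\tilde w_2^2$. Partial fractions then give

$$
\eta\ge\eta_-=\frac{\operatorname{erfcx}(b/L)-(b/b')\operatorname{erfcx}(b'/L)}{(1+y)(1+2y+2y^2)},\qquad b'^2=b^2+\frac{\bar w^2}{y}.
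\tag{15}
$$

Here $\operatorname{erfcx}(x)=e^{x^2}\operatorname{erfc}(x)$, and equality holds for round probes. At given $\bar\Omega$, the parameter $y$ fixes $p$ and $b$ through Eq. (13).

Letting $L,\bar w\to\infty$ and then $y\to0$ gives $\eta_-\to1$. **The constants in Eq. (10) therefore cannot be lowered.**

### C. Probes of finite duration

A short probe favors a short Rayleigh range. This requires large focusing angles, which reduce $\mathcal M$. We now show that no pump avoids this trade-off.

We consider pumps with $p\le\Omega_0$. This class contains every pump whose frequencies do not exceed $\Omega_0$. If $\Omega_0\ge\bar\Omega$, it also contains the flying-focus pumps above.

**Result 3.** Let $n(u,\mathbf x)\le n_*/(1+u^2/L^2)$, which holds for Eq. (8), and set $\Lambda=\Omega_0L$. In the limit of Sec. IV B, every pump with $p\le\Omega_0$ satisfies

$$
\boxed{\;\eta\le\eta_+(\Lambda)=\max_{y\ge0}\frac1{(1+y)^3}\sqrt{1-\frac{8}{9(1+\Lambda y)}}\;}
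\tag{16}
$$

For $\Lambda\ge3/4$, the maximum lies at $\Lambda y=(\sqrt{108\Lambda+88}-13)/27$.

*Derivation.* Let $\langle\cdot\rangle$ denote the average over pump photons drawn independently from the probability measure $p^{3/2}d\mathcal N/\mathcal M$. For a general pump, define $y=\langle\mathbf V^2\rangle$.

First consider one helicity component each of $\psi_p$ and $\psi_{p'}$. Let $\Psi$ be the product of their transverse momentum amplitudes at $u=0$. We introduce the total momentum $\mathbf P$, the reduced mass $\mu$ and the relative momentum $\mathbf q$:

$$
\mathbf P=\mathbf K_\perp+\mathbf K'_\perp,\qquad \mu=\frac{2pp'}{p+p'},\qquad \mathbf q=\mu(\mathbf V-\mathbf V').
$$

The relative energy is $E=\mathbf q^2/2\mu$, and $d^2q=\mu\,dE\,d\varphi$. With $\bar\Psi(\mathbf P,E)$ the average of $\Psi$ over $\varphi$,

$$
\psi_p\psi_{p'}=\int\frac{d^2P}{(2\pi)^2}\,e^{i\mathbf P\cdot\mathbf x-iu\mathbf P^2/4(p+p')}\int_0^\infty\frac{\mu\,dE}{2\pi}\,e^{-iEu}\,\bar\Psi(\mathbf P,E).
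$$

For $\nu\ge0$, it follows that

$$
\int du\,d^2x\,e^{i\nu u}|\psi_p\psi_{p'}|^2=\mu^2\int\frac{d^2P}{(2\pi)^2}\int_0^\infty\frac{dE}{2\pi}\,\bar\Psi(\mathbf P,E+\nu)\,\bar\Psi^*(\mathbf P,E).
\tag{17}
$$

By Cauchy–Schwarz, the modulus of this is at most $\mu\|\Psi\|\,\|\Psi\,1_{E>\nu}\|$, where the norms use $d^2P\,d^2q/(2\pi)^4$. We multiply by $pp'$, use $\mu\le\sqrt{pp'}$, sum over helicities and integrate over $p,p'$. A second use of Cauchy–Schwarz gives

$$
\left|\int du\,d^2x\,e^{i\nu u}I^2\right|\le\mathcal M^2\sqrt{\operatorname{Prob}(E>|\nu|)}\,.
\tag{18}
$$

Since $(1+u^2/L^2)^{-1}=\int d\nu\,\frac L2e^{-L|\nu|}e^{i\nu u}$, Jensen's inequality yields

$$
\int du\,d^2x\,n\,I^2\le n_*\mathcal M^2\int_0^\infty d\nu\,Le^{-L\nu}\sqrt{\operatorname{Prob}(E>\nu)}\le n_*\mathcal M^2\sqrt{1-\langle e^{-LE}\rangle}\,.
\tag{19}
$$

Next we bound $\langle e^{-LE}\rangle$ from below. Because $\mu\le\Omega_0$,

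$$
\langle e^{-LE}\rangle\ge\left\langle e^{-\Lambda|\mathbf V-\mathbf V'|^2/2}\right\rangle=\frac{2\pi}\Lambda\int d^2Y\,g^2,\qquad g(\mathbf Y)=\frac\Lambda\pi\left\langle e^{-\Lambda|\mathbf Y-\mathbf V|^2}\right\rangle .
$$

The function $g$ is a probability density with second moment $r^2=y+1/\Lambda$. We test it against the classical parabolic profile $\max(0,1-\mathbf Y^2/3r^2)$ [17]. The overlap is at least $2/3$, and the squared norm of the profile is $\pi r^2$. Thus $\int d^2Y\,g^2\ge4/(9\pi r^2)$, and

$$
\langle e^{-LE}\rangle\ge\frac8{9(1+\Lambda y)}.
\tag{20}
$$

Finally, $\Omega=p(1+\mathbf V^2)$ implies

$$
W^2\bar\Omega=\mathcal M^2\left\langle(1+\mathbf V^2)p^{-1/2}\right\rangle\left\langle(1+\mathbf V^2)^2p^{1/2}\right\rangle\ge\mathcal M^2\left\langle(1+\mathbf V^2)^{3/2}\right\rangle^2\ge\mathcal M^2(1+y)^3 .
\tag{21}
$$

Equations (12) and (19)–(21) prove Eq. (16). The maximizer follows from the stationarity condition $27(\Lambda y)^2+26\Lambda y+3=4\Lambda$.

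Let $\eta_{\rm opt}$ be the supremum of $\eta$ over this class at fixed $W$ and $\bar\Omega\le\Omega_0$. We have shown that $\eta_-\le\eta_{\rm opt}\le\eta_+$. For a wide probe with $\Omega_0=\bar\Omega$ and $\Lambda\to\infty$, expanding both sides and optimizing $y$ gives

$$
\frac{4}{\sqrt3}+o(1)\le\sqrt\Lambda\,(1-\eta_{\rm opt})\le\frac{2\sqrt3}{\pi^{1/4}}+o(1).
\tag{22}
$$

The two constants are $2.31$ and $2.60$. The optimum thus approaches Eq. (10) at the exact rate $(\bar\Omega L)^{-1/2}$.

## V. Predictions for experiments

We adopt the parameters of Ref. [5]: $W=30$ J, $2\pi/\bar\Omega=800$ nm, $\omega=12914$ eV and $T=30$ fs. We take $2\pi/\Omega_0=700$ nm, which covers the spectrum of the pump used there. Equation (10) becomes

$$
N_\perp^{\max}=7.55\times10^{-10}\,\mu{\rm m}^3\times n_* .
$$

The finite-$\varepsilon$ factor in Eq. (9) is below $1.01$.

For the jitter we use the values measured in Ref. [4], $\sigma_t=13.8$ fs and $0.59\,\mu$m, and assign the latter to each transverse axis. Table I lists direct evaluations of Eqs. (15) and (16). In $\eta_-$ we chose $y=0.08$ without jitter and $y=0.065$ with jitter.

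**Table I.** Bounds on the largest polarization-flipped signal at fixed $W$ and $\bar\Omega$. Photon-number ratios are in units of $10^{-12}$, and the intervals are rounded outward.

| $w_1,\,w_2$ [$\mu$m] | Jitter | $N_\perp^{\max}/N$ | $\eta_-$ | $\eta_+$ | Optimal $N_\perp/N$ |
|---|---|---|---|---|---|
| 3, 3 | no | 9.48 | 0.585 | 0.689 | 5.5–6.6 |
| 3, 3 | yes | 3.92 | 0.678 | 0.764 | 2.6–3.0 |
| 3, 0.1 | yes | 10.7 | 0.635 | 0.764 | 6.7–8.2 |
| 0.1, 0.1 | yes | 29.0 | 0.602 | 0.764 | 17–23 |

For the first row, the Gaussian pump of Ref. [5] gives $N_\perp/N=1.8\times10^{-12}$ after the normalization correction of Ref. [6]. The best pump exceeds this by a factor between 3.0 and 3.7.

With jitter, $\bar w\ge1.18\,\mu$m whatever the probe waists are, and $\eta_-$ increases with $\bar w$. Hence $0.60\le\eta_{\rm opt}\le0.77$ for every Gaussian cross-section.

The gain in the first row also survives the background criterion of Ref. [5]. That criterion counts signal photons in directions where their ratio to the probe photons exceeds the polarization purity $\mathcal P=5.7\times10^{-10}$.

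Let $X=(\omega\vartheta w_1)^2/2$, where $\vartheta$ is the emission angle. The probe has $dN/dX=Ne^{-X}$. Each slice $u$ of the signal is a transverse Gaussian, so

$$
\frac{dN_\perp}{dX}=N_\perp\left\langle s\,e^{-sX}\right\rangle_u,\qquad s=\frac{b^2+u^2}{b'^2+u^2},
$$

where the average is weighted with the integrand of Eq. (14). We have $s\ge b^2/b'^2>0.0065$. Moreover,

$$
\langle s\rangle_u\le\frac{bL}{\sqrt\pi\,b'^2O}<0.019,
$$

where $O=0.741$ is the numerator in Eq. (15).

By Jensen's inequality, the signal-to-probe ratio is at least $5.5\times10^{-12}\times0.0065\,e^{0.981X}$. This exceeds $\mathcal P$ for $X\ge10$, and a fraction of at least $e^{-0.19}$ of the signal lies there. The discernible signal therefore exceeds $4.5\times10^{-12}N$. This is 2.5 times the *total* flipped signal that the pump of Ref. [5] produces with the same probe.

The pump in this example is demanding. It has a waist of $0.35\,\mu$m, a $1/e^2$ half-angle of about $44^\circ$ and an rms bandwidth of about 7%. Its spectrum has a tail above $\Omega_0$, although $p<\Omega_0$. Most of its gain comes from the tight focus. Equation (16) shows that further shaping within this class can add at most 18%.

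## VI. Conclusions and Outlook

We have extended the Gaussian-beam analysis of Ref. [5] to an optimization over arbitrary Maxwell pumps. The signal is limited by the pump's energy and mean frequency and by the probe's frequency and peak photon density. The limit applies to vortex beams, multiple foci, dipole waves and flying foci alike. For long and wide probes it is asymptotically attained, and for realistic probes with jitter we have determined the optimum to within a factor of 1.3.

Three limitations remain. We have not closed the gap between $\eta_-$ and $\eta_+$. The bounds remain valid but are loose for jitter-free probes much narrower than the pump wavelength. We have also not addressed how to generate the near-optimal pumps at petawatt power. Including the transverse probe profile in Eq. (17) is a natural route to improving the first two points.

## Appendix: Estimate of the four-photon amplitude

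The low-energy helicity amplitudes are well known [18]. We rederive them because their phases matter here.

With $\mathbf Z=\mathbf E+i\mathbf B$, Eq. (1) reads

$$
\mathcal L=\lambda\left[\tfrac{11}8|\mathbf Z^2|^2-\tfrac3{16}\big((\mathbf Z^2)^2+{\rm c.c.}\big)\right].
$$

Represent a photon by a spinor $\xi$ with $k^0=\xi^\dagger\xi$ and $\mathbf k=\xi^\dagger\boldsymbol\sigma\xi$. Then

$$
\mathbf Z=i\sqrt2\int[dk]\,\mathbf f\left(a_+e^{-ik\cdot x}-a_-^*e^{ik\cdot x}\right),\qquad \mathbf f=\left(\xi_1^2-\xi_2^2,\ i(\xi_1^2+\xi_2^2),\ -2\xi_1\xi_2\right).
$$

One has $\mathbf f\cdot\tilde{\mathbf f}=-2\langle\xi\tilde\xi\rangle^2$, where $\langle\xi\tilde\xi\rangle=\xi_1\tilde\xi_2-\xi_2\tilde\xi_1$. Listing the x-ray helicity first, we obtain

$$
\begin{aligned}
M_{++\to++}&=88\lambda\,\langle k1\rangle^2\langle k'2\rangle^{*2},\\
M_{+-\to+-}&=88\lambda\,\langle k2\rangle^2\langle k'1\rangle^{*2},\\
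M_{+-\to-+}&=88\lambda\,\langle kk'\rangle^2\langle12\rangle^{*2},\\
M_{++\to--}&=-24\lambda\left[\langle k1\rangle^2\langle k'2\rangle^2+\langle k2\rangle^2\langle k'1\rangle^2+\langle kk'\rangle^2\langle12\rangle^2\right].
\end{aligned}
\tag{A1}
$$

Reversing all helicities gives the complex conjugates. All other amplitudes vanish.

Take $\mathbf k$ along $z$. For $k$, $k'$ and $K_j$ choose the spinors $(\sqrt\omega,0)$, $(\sqrt\kappa,\zeta)$ and $(z_j,\sqrt{p_j})$, with $\kappa>0$ and $|z_j|^2+p_j\le\varepsilon\omega$. Momentum conservation states that

$$
\omega+|z_1|^2=\kappa+|z_2|^2,\qquad p_1=p_2+|\zeta|^2,\qquad \sqrt{p_1}\,z_1^*=\sqrt\kappa\,\zeta+\sqrt{p_2}\,z_2^* .
$$

For $\varepsilon\le10^{-2}$, these equations imply

$$
|\kappa-\omega|\le\varepsilon\omega,\qquad |\zeta|^2\le\frac{4\varepsilon p_1}{1-\varepsilon}\le4.05\,\varepsilon p_1,\qquad 0.959\,p_1\le p_2\le p_1 .
$$

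Now $\langle kj\rangle^2=\omega p_j$, and

$$
\beta_j=\frac{\langle k'j\rangle}{\langle kj\rangle}=\sqrt{\frac\kappa\omega}-\frac{\zeta z_j}{\sqrt{\omega p_j}} .
$$

It follows that $|\beta_j-1|\le2.56\varepsilon$ and $|\beta_j^2-1|\le5.2\varepsilon$. Also $|\langle12\rangle|^2=|\langle kk'\rangle|^2=\omega|\zeta|^2$, so

$$
|\langle kk'\rangle\langle12\rangle|^2\le0.18\,\varepsilon\,\omega^2p_1p_2 .
$$

As an operator on both helicities, Eq. (A1) therefore equals

$$
16\lambda\omega^2p_1p_2\left[\tfrac{11}2-3(\sigma_+\otimes\sigma_++\sigma_-\otimes\sigma_-)+R\right],
\tag{A2}
$$

where $\sigma_\pm$ raise and lower the helicity. The remainder $R$ consists of two $2\times2$ blocks. Its diagonal entries are at most $28.6\varepsilon$ in modulus and its off-diagonal entries at most $15.9\varepsilon$. Thus $\|R\|\le45\varepsilon$.

Let $e$ and $e'$ be the probe and analyzer polarizations in these helicity bases. Both are linear, so $|e'^\dagger\sigma_\pm e|=\frac12$. The leading part of Eq. (A2) then reduces to

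$$
\Gamma=\tfrac{11}2\,e'^\dagger e-3\left[(e'^\dagger\sigma_+e)\,\sigma_++(e'^\dagger\sigma_-e)\,\sigma_-\right],
$$

which has eigenvalues $\frac{11}2e'^\dagger e\pm\frac32$. This proves Eq. (4) for $c_\parallel=7$.

The basis at $k'$ is obtained from that at $k$ by a rotation about $\mathbf k\times\mathbf k'$ through the scattering angle $\vartheta$. Hence

$$
|e'^\dagger e-\mathbf e\cdot\mathbf e'|\le1-\cos\vartheta=\frac{2|\zeta|^2}{\kappa+|\zeta|^2}\le8.2\,\varepsilon^2 .
$$

In the perpendicular channel we thus have $|e'^\dagger e|\le0.6\varepsilon$. The norm is then at most $\frac32+3.3\varepsilon+45\varepsilon$, which proves Eq. (4) for $c_\perp=\frac32$.

Finally, suppose that $\mathbf e(k)$ is the normalized transverse projection of a fixed unit vector $\mathbf e_0$, and that $\mathbf e'\perp\mathbf e_0$ as in Ref. [5]. If $\mathbf k$ lies within $0.1$ rad of an axis normal to $\mathbf e_0$, then $|\mathbf e\cdot\mathbf e'|\le\tan(0.1)\sin\vartheta<\varepsilon/2$. This analyzer therefore meets the definition in Sec. II.
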